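# Relations between $\pi\pi$, $\pi K$ and $K_{\ell4}$ observables at order $p^8$ and at all orders of Chiral Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we determine all linear relations between the $\pi\pi$ and $\pi K$ amplitudes and the $K_{\ell4}$ form factors $F$, $G$ in which the order $p^{2n}$ Low-Energy Constants (LECs) of three-flavour Chiral Perturbation Theory (ChPT) cancel. They form five families, and we prove that there are no others. There are 9 relations at order $p^6$ and 13 at order $p^8$. Among the 35 threshold and decay parameters used by Bijnens and Jemos, exactly four relations hold at order $p^8$ and none at higher orders. We give these four explicitly and evaluate them from published numbers.

## 1. Introduction

The number of LECs grows quickly with the chiral order, so a test of ChPT at high order needs combinations of observables in which the new constants cancel. Bijnens and Jemos [1, 2] searched the explicit two-loop expressions for combinations free of the order $p^6$ constants $C_i$. They found 13 among 11 $\pi\pi$ threshold parameters, 14 $\pi K$ threshold parameters and 10 $K_{\ell4}$ parameters. Several are poorly satisfied, which raises the question of what the next order does to them. The order $p^8$ Lagrangian is now known [3] and three-loop calculations are appearing [4], but we know of no study of these relations beyond order $p^6$.

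Here we solve the problem for these three processes at every order, without using an operator basis. At order $p^6$ we recover the four relations between polynomial coefficients used in [1, 2] (see also [5, 6]) and find five more. At order $p^8$ a new kind of relation appears, which ties $SU(3)$ breaking in $\pi K$ scattering to $K_{\ell4}$.

The ingredients are standard: the flavour trace decomposition, the axial Ward identity and the soft-pion theorem [7]. We also use the correspondence between operators and contact amplitudes, developed for massless mesons without sources in [8, 9]. What we add is the complete set of constraints in the presence of unequal quark masses and the weak current.

Section 2 contains the general result and its proof. Section 3 explains how the numbers are obtained, and Sections 4–7 treat each process.

## 2. Relations at order $p^{2n}$

### 2.1 Notation and result

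We work in the isospin limit, in units $m_\pi=1$, at fixed $\rho=m_K/m_\pi\neq1$. The lowest order is written in terms of the physical masses and $F_\pi$. We denote by $[X]_n$ the part of the order $p^{2n}$ contribution to $X$ that contains the LECs of $\mathcal L_{2n}$, so $[X]_3$ is the $[X]_{C_i}$ of [1]. A *relation* is a linear equation between such parts that holds for all values of these LECs. Its coefficients may depend on $\rho$ and $F_\pi$.

The building blocks $u_\mu,\chi_\pm,f_\pm^{\mu\nu}$ are those of [3], with $U=\exp(i\sqrt2\phi/F_0)$. Take four incoming momenta and set
$$x_1=(p_2+p_3)^2,\quad x_2=(p_1+p_3)^2,\quad x_3=(p_1+p_2)^2,\quad \sigma=x_1+x_2+x_3 .$$
The legs are $\pi^+,\pi^-,K^+,K^-$. Their flavour matrices are the matrix units $X_1=E_{12}$, $X_2=E_{21}$, $X_3=E_{13}$, $X_4=E_{31}$. For $\pi\pi$ scattering, legs 3 and 4 are $\pi^0$ instead. For $K_{\ell4}$, leg 4 is the axial source $a_\mu=i\epsilon_\mu X_4e^{-ip_4\cdot x}/(\sqrt2F_\pi)$. The three amplitudes are
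$$\mathcal A=A(x_3,x_1,x_2),\qquad \mathcal T=T^{3/2}(x_2,x_3,x_1),\qquad \mathcal M=-\frac{(F-G)e_1+(F+G)e_2}{\sqrt2\rho F_\pi},\tag{1}$$
where $e_i=\epsilon\cdot p_i$. We drop the form factor $R$ by setting $e_1+e_2+e_3=0$. The $K_{\ell4}$ variables [10] are $(s_\pi,t,u)=(x_3,x_1,x_2)$ and $s_e=p_4^2$. At lowest order
$$F_\pi^2\,(\mathcal A,\mathcal T,\mathcal M)=\left(x_3-1,\ \tfrac12(1+\rho^2-x_2),\ -e_2\right).\tag{2}$$

From now on all amplitudes stand for their parts $[\ \cdot\ ]_n$, with $n\ge3$. These consist of the contact vertex of $\mathcal L_{2n}$ and of the mass, decay constant and wave function renormalization of (2). Graphs in which the source turns into a kaon contribute only to $R$. Hence $\mathcal A$ and $\mathcal T$ are polynomials of degree at most $n$, and $F$ and $G$ are polynomials of degree at most $n-1$.

We say that terms of degree $d$ in $\mathcal A,\mathcal T$ and of degree $d-1$ in $F,G$ have *level* $d$. The renormalization terms have level at most 1. If a quantity has level at most $d$, a superscript $(d)$ denotes its homogeneous part of level $d$. In scattering $\sigma$ is constant, so this part is a form defined modulo $\sigma$.

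We also need
$$\mathcal D=\mathcal T-\frac{(x_3-\frac43\rho^2)F+(x_1-x_2)G}{2\sqrt2\rho F_\pi}\bigg|_{s_e=\rho^2}.\tag{3}$$
The subtracted term is obtained by writing $\mathcal M=\sum_i\hat v_ie_i$ with $\sum_i\hat v_i=0$, and then putting $\epsilon=p_4$.

Permutations of the legs $1,2,3$ act on the $x_i$ and $e_i$. We write $Z(ijk)$ for $Z$ with the labels $1,2,3$ replaced by $i,j,k$, and $\mathrm{Alt}\,Z$ for the signed sum over all six permutations.

**Result.** *Let $n\geq3$. Polynomials $\mathcal A,\mathcal T,F,G$ of level at most $n$, with $\mathcal A$ symmetric in $x_1,x_2$, arise from some choice of the LECs of $\mathcal L_{2n}$ if and only if*
$$\mathcal D^{(n)}=0,\tag{4}$$
$$\mathcal A^{(n)}=\mathcal T^{(n)}(123)+\mathcal T^{(n)}(312)-\mathcal T^{(n)}(132),\tag{5}$$
$$\mathrm{Alt}\,\mathcal M^{(n)}=0,\tag{6}$$
$$\mathcal M^{(n)}=0\quad\text{at}\quad x_1=x_3=e_2=0,\tag{7}$$
$$\mathrm{Alt}\,\mathcal D^{(n-1)}=0.\tag{8}$$
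*For the scattering amplitudes alone, the conditions are (5) and $\mathrm{Alt}\,\mathcal T^{(n)}=0$.*

### 2.2 Derivation of the relations

Consider a vertex without quark mass insertions, where leg 4 is a meson, an axial source or a pseudoscalar source. By $SU(3)$, charge conjugation and Bose symmetry it has the form
$$\sum_{j=1}^3\Big\{\big(\langle X_iX_jX_kX_4\rangle+\langle X_kX_jX_iX_4\rangle\big)B_j+\langle X_iX_k\rangle\langle X_jX_4\rangle\tilde B_j\Big\}.$$
Here $\{i,j,k\}=\{1,2,3\}$. The $B_j$ are permutations of a single function symmetric in $i,k$, and so are the $\tilde B_j$. With our flavour matrices the vertex equals
$$B_2+\tilde B_3\quad(\pi K\text{ and }K_{\ell4}),\qquad B_1+B_2-B_3+\tilde B_3\quad(\pi\pi).\tag{9}$$
Only such vertices reach level $n$. Since $\mathcal T^{(n)}(ijk)=B_j+\tilde B_k$, we obtain (5). Alt annihilates anything symmetric under a transposition, which gives (6) and $\mathrm{Alt}\,\mathcal T^{(n)}=0$.

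Next we use the invariance of $\mathcal L_{2n}$ under an axial transformation with parameter $\omega$,
$$\delta\phi=\sqrt2F_0\,\omega+O(\omega\phi^2),\quad \delta a_\mu=\partial_\mu\omega,\quad\delta v_\mu=i[\omega,a_\mu],\quad\delta\chi=i\{\omega,\chi\},$$
written here at $v_\mu=0$.

First take $\chi=0$ and a constant $\omega\propto X_2$, and collect the terms of order $\omega\phi^2a$. The shift of $\phi$ gives the source vertex at $p_2=0$. The variation of $v_\mu$ vanishes because $[X_2,X_4]=0$. The nonlinear part of $\delta\phi$ acts on the $a\phi$ vertex, which is proportional to $\epsilon\cdot p_4$ and is dropped. This proves (7), which is the soft-pion theorem [7] at level $n$.

Now keep the quark masses, take $\omega\propto X_4e^{-ip_4\cdot x}$ with $p_4^2=\rho^2$, and collect the terms of order $\omega\phi^3$. Write the full source vertex as $\sum_i(\hat v_i+\bar v)e_i$, without imposing $\epsilon\cdot p_4=0$. The nonlinear part of $\delta\phi$ gives on-shell two-point vertices, which are constants. Since $\{X_4,\chi\}=2\rho^2X_4$, the variation of $\chi$ gives $\rho^2$ times a vertex $V_P$ of the pseudoscalar source. Up to terms of level at most 1, we find
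$$\mathcal T=\sum_i(\hat v_i+\bar v)\,p_4\cdot p_i+\rho^2V_P,\qquad\text{that is,}\qquad \mathcal D=\rho^2(V_P-\bar v).\tag{10}$$
Both $V_P$ and $\bar v$ have degree at most $n-1$, which proves (4). Their parts of degree $n-1$ contain no quark masses, and the average $\bar v$ commutes with permutations. These parts therefore have the form $B_2+\tilde B_3$, which proves (8).

### 2.3 There are no other relations

Take polynomials that satisfy (4)–(8). We remove them level by level, starting from the top, by subtracting contributions of operators of order $p^{2n}$. By Section 2.2, each remainder again satisfies (4)–(8).

We use three algebraic facts.

**(a)** In any representation of the permutations of three objects, $\mathrm{Alt}\,Z=0$ implies $Z=B_2+\tilde B_3$, with $B_2$ symmetric under $1\leftrightarrow3$ and $\tilde B_3$ under $1\leftrightarrow2$. Indeed, $Z$ has only trivial and two-dimensional components. In the latter, the fixed lines of two different reflections span the plane.

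**(b)** Modulo $\sigma$, every form of degree $d\ge2$ is a sum of terms that contain all four momenta. This follows from $2x_1x_2=x_3^2-x_1^2-x_2^2$ and its permutations, since $x_j^2$ is the leading part of $4(p_i\cdot p_k)(p_j\cdot p_4)$.

**(c)** For $d\geq2$, let $W$ be the space of $\mathcal M^{(d)}$ whose contraction $e_i\to x_i/2$ vanishes modulo $\sigma$. Put $k_i=x_i-\sigma$, the leading part of $2p_4\cdot p_i$, and define
$$w_1=e_2k_3-e_3k_2\ \ \text{(and cyclic)},\qquad z_j=x_j^{d-2}w_j .$$
Let $W_0$ be spanned by the $hw_j$, where $h\ne x_j^{d-2}$ is a monomial of degree $d-2$. Then $W$ is the direct sum of $W_0$ and the three lines through $z_1,z_2,z_3$.

To see this, let $\sum v_ie_i\in W$, so that $\sum v_ik_i$ is a multiple of $\sigma$. Since $\sum k_i=-2\sigma$, a common shift of the $v_i$ makes this sum vanish without changing $\mathcal M$. The $k_i$ are independent variables, so $(v_i)$ is the vector product of $(k_i)$ with a polynomial vector. Thus $\mathcal M=\sum h_jw_j$. The sum is direct because the limit $p_j\to0$ annihilates $W_0$ and the $z_i$ with $i\neq j$, but not $z_j$.

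The space $W_0$ is stable under permutations, and each of its generators contains all of $p_1,p_2,p_3$. Also $\mathrm{Alt}\,z_j=2(z_1+z_2+z_3)$.

**Operators.** To lowest order in the fields, and up to constant factors, the blocks act as follows.

- $u_\mu$ gives $p_{i\mu}X_i$ on a meson leg and, with the same factor, $\epsilon_\mu X_4$ on the source.
- $i\chi_-$ gives $m_i^2X_i$ on a meson leg and nothing on the source.
- $f_-^{\mu\nu}$ gives $(p_4^\mu\epsilon^\nu-p_4^\nu\epsilon^\mu)X_4$ on the source and nothing on a meson leg. Contracted with two meson momenta it gives a $w_j$.

Further momenta are supplied by covariant derivatives, which we do not display. We also omit factors of $i$. Each monomial in these blocks is added to its mirror image, which makes it hermitian and $C$-even. It is multiplied by the power of $\langle\chi_+\rangle$ that brings it to order $p^{2n}$.

Let $\Pi$ be the combination of $\chi_+$ and $\langle\chi_+\rangle\mathbb 1$ whose vacuum value is $\mathrm{diag}(0,0,1)$. It exists because $\rho\ne1$. A single trace containing $\Pi$ does not contribute to $\mathcal A$. It contributes to $\mathcal T$ and $\mathcal M$ only in the order $\langle X_1X_2X_3\Pi X_4\rangle$.

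The double transpositions of the four legs leave the $x_j$ unchanged. By (b), the operators $\langle uuuu\rangle$, $\langle uu\rangle\langle uu\rangle$ and $\langle uuu\Pi u\rangle$ therefore give an arbitrary $B_j$, $\tilde B_j$ and $\mathcal T^{(d)}$ respectively, for any $d\ge2$. For any $Z\in W_0$, the operators $\langle uuuf_-\rangle$, $\langle uu\rangle\langle uf_-\rangle$ and $\langle uuu\Pi f_-\rangle$ give $Z+Z(321)$, $Z+Z(213)$ and $Z$.

Finally, with $d-2$ pairs of derivatives contracted between the two $u$'s, and using $f_+^{\mu\nu}\propto[\phi,\partial^\mu a^\nu-\partial^\nu a^\mu]$,
$$\begin{aligned}\langle f_+^{\mu\nu}u_\mu u_\nu\rangle&\to z_1-z_3,\\ \langle\chi_-u_\mu u_\nu f_-^{\mu\nu}\rangle&\to z_1-\rho^2z_3,\\ \langle\chi_-u_\mu\rangle\langle u_\nu f_-^{\mu\nu}\rangle&\to z_1-z_2 .\end{aligned}\tag{11}$$
No operator containing $f_\pm$ contributes to $\mathcal A$ or $\mathcal T$.

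**Level $n$.** By (4), $\mathcal T^{(n)}$ is the contraction of $\mathcal M^{(n)}$, so (6) gives $\mathrm{Alt}\,\mathcal T^{(n)}=0$. By (a) we can remove $\mathcal T^{(n)}$ with $\langle uuuu\rangle$ and $\langle uu\rangle\langle uu\rangle$.

The remainder has $\mathcal A^{(n)}=0$ by (5), and $\mathcal M^{(n)}\in W$ by (4). Its $z_2$ component vanishes by (7), and its three $z_j$ components sum to zero by (6). The first operator in (11) removes them. What is left lies in $W_0$ and is annihilated by Alt. By (a) it is removed with $\langle uuuf_-\rangle$ and $\langle uu\rangle\langle uf_-\rangle$.

**Levels $2\le d\le n-1$.** At least one mass insertion is now available. We use $\mathcal D$ in place of $\mathcal T$. A term in which leg 4 comes from a block $u_\mu$ does not contribute to $\mathcal D^{(d)}$, since its meson vertex equals its source vertex at $\epsilon=p_4$. We proceed in three steps.

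1. In $\langle uuu\chi_-\rangle$ and $\langle uu\rangle\langle u\chi_-\rangle$, the terms with $\chi_-$ on leg 4 give any $\mathcal D^{(d)}$ of the form $B_2+\tilde B_3$. By (8) and (a) this removes $\mathcal D^{(n-1)}$. For $d\le n-2$, the operators $\langle uuu\Pi\chi_-\rangle$ give an arbitrary $\mathcal D^{(d)}$.
2. We remove $\mathcal A^{(d)}$ with $\langle uu\rangle\langle uu\rangle$. This keeps $\mathcal D^{(d)}=0$.
3. We remove $\mathcal T^{(d)}$ with $\langle uuu\Pi u\rangle$. This keeps $\mathcal A^{(d)}=\mathcal D^{(d)}=0$, so now $\mathcal M^{(d)}\in W$. The three vectors in (11) are independent for $\rho\neq1$, and together with $\langle uuu\Pi f_-\rangle$ they span $W$.

**Level 1.** Five coefficients remain at this level. The operators in Table 1 supply them.

| operator | $\mathcal A^{(1)}$ | $\mathcal T^{(1)}$ | $\mathcal M^{(1)}$ |
|---|---|---|---|
| $\langle\chi_+\rangle^2\langle u_\mu u^\mu\rangle$ | $x_3$ | $\frac12(1+\rho^2)x_3$ | $e_3$ |
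| $\langle\chi_-^2\rangle\langle u_\mu u^\mu\rangle$ | $x_3$ | $\frac12(1+\rho^4)x_3$ | $e_3$ |
| $\langle\chi_-u_\mu\rangle\langle\chi_-u^\mu\rangle$ | $x_3$ | $\rho^2x_3$ | $\rho^2e_3$ |
| $\langle\chi_-u_\mu\chi_-u^\mu\rangle$ | $-2x_3$ | $\rho^2x_2$ | $\rho^2e_2$ |
| $O_*$ | $-2x_3$ | $x_2$ | $(1+\rho^4)e_2$ |

*Table 1: Level 1 contributions, up to a nonzero factor in each row.*

In the first row, the vacuum value of the scalar factor only rescales the lowest order constants and drops out. What remains is the vertex $\langle\chi\phi^2\rangle\langle u_\mu u^\mu\rangle$. The next three rows are contact vertices. The last operator is
$$O_*=\langle(\chi^\dagger D_\mu\chi-D_\mu\chi^\dagger\chi)U^\dagger D^\mu U\rangle+\langle(\chi D_\mu\chi^\dagger-D_\mu\chi\,\chi^\dagger)UD^\mu U^\dagger\rangle .$$
It vanishes at $a_\mu=0$, and its linear term is $-i\langle\{\chi,\{\chi,a_\mu\}\}(U^\dagger\partial^\mu U-U\partial^\mu U^\dagger)\rangle$. It therefore multiplies the lowest order pion and kaon axial currents by $1+c$ and $1+c\rho^4$, for some constant $c$. At fixed $F_\pi$ it multiplies the three entries of (2) by $1+2c$, $1+2c$ and $1+c(1+\rho^4)$, which gives the last row. For $n>3$, the factor $\langle\chi_+\rangle^{n-3}$ adds only a multiple of $e_3$ to that row.

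The first three rows have determinant $\frac12\rho^2(\rho^2-1)^2$ in the $x_3,x_3,e_3$ coefficients. The last two have determinant $\rho^6$ in the $x_2,e_2$ coefficients. The five rows are thus independent.

**Level 0.** Two constants $(\mathcal A,\mathcal T)$ remain. Apart from a rescaling of the quark masses, $\langle\chi_+\rangle^n$ gives the vertex $\langle\chi\phi^2\rangle^2$, and hence a nonzero multiple of $(1,\rho^2)$.

The operator $\langle\chi_+\rangle^{n-2}\langle\chi_-^2\rangle$ has two parts. One is the $L_8$ term, which also gives a multiple of $(1,\rho^2)$, because both order $p^4$ amplitudes contain $L_6$ and $L_8$ only as $2L_6+L_8$ [11]. The other is the vertex $\langle\chi\phi^2\rangle\langle\chi_-^2\rangle$, which gives the independent vector $(2,\rho^2+\rho^4)$.

This completes the proof. For scattering alone, the steps that use four $u$'s, followed by levels 1 and 0, prove the last sentence of the Result.

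### 2.4 Counting

Equation (4) fixes the $n+1$ coefficients of $\mathcal T^{(n)}$, and (5) fixes the $\lfloor n/2\rfloor+1$ coefficients of $\mathcal A^{(n)}$.

The $e_i$ span the two-dimensional representation. The number of conditions in (6) is therefore the multiplicity of that representation in the forms of degree $n-1$ in three variables. That space has dimension $n(n+1)/2$, and a 3-cycle has trace 0 or 1 on it. The multiplicity is one third of the difference, $\lfloor n(n+1)/6\rfloor$.

Equation (7) is one further condition, since $z_1-z_2$ satisfies (6) but not (7). For (8), an antisymmetric form modulo $\sigma$ is $\prod_{i<j}(x_i-x_j)$ times a polynomial in the symmetric forms of degrees 2 and 3. The total number of relations is
$$N_n=n+3+\Big\lfloor\frac n2\Big\rfloor+\Big\lfloor\frac{n(n+1)}6\Big\rfloor+\#\{i,j\ge0:\ 2i+3j=n-4\}.\tag{12}$$
This gives $9,13,15,20$ at orders $p^6,p^8,p^{10},p^{12}$. The polynomials have 36 coefficients at order $p^6$ and 64 at order $p^8$. The three processes thus depend on exactly 27 combinations of the $C_i$ at order $p^6$, and on exactly 51 combinations of the new LECs at order $p^8$.

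## 3. Numerical Analysis

A relation between threshold parameters at order $p^8$ holds for all cubic polynomials. It is therefore a linear combination of the relations of [1], and we can evaluate it from the tables given there.

For each relation of [1] we take the remainder of the left-hand side minus that of the right-hand side. A remainder is the dispersive value [12, 13] minus the three-flavour two-loop value without the $C_i$. We use $\rho=3.537$ and add the quoted errors of the remainders in quadrature. Correlations and the uncertainties of the $L_i$ are neglected, so the errors are only indicative.

The resulting numbers contain no tree level term through order $p^8$. They do contain the order $p^8$ loops, including one-loop graphs with a $C_i$ vertex, which we have not calculated. They are thus values for a future three-loop calculation to reproduce, and not yet a complete test at that order.

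## 4. $\pi\pi$ scattering

The isospin amplitudes are $T^0=3A(s,t,u)+T^2$ and $T^{2,1}=A(t,u,s)\pm A(u,s,t)$. They are expanded as $T^I=32\pi\sum_\ell(2\ell+1)P_\ell(\cos\theta)\,q^{2\ell}(a^I_\ell+b^I_\ell q^2+\dots)$. The 11 parameters of [1] are the $a^I_\ell$ with $\ell\le3$ and the $b^I_\ell$ with $\ell\le2$. The combinations that vanish for every cubic $A$ are spanned by [1]
$$\begin{aligned}
R_1&=5b_0^2-2b_0^0-27a_1^1-15a_0^2+6a_0^0+18b_1^1,\\
R_2&=3a_1^1+b_0^2-20(b_2^2-b_2^0-a_2^2+a_2^0),\\
R_3&=b_0^0+5b_0^2+9a_1^1-90(a_2^0-b_2^0),\\
R_4&=3b_1^1+25a_2^2-10a_2^0,\\
R_5&=2b_2^0-5b_2^2-21a_3^1 .
\end{aligned}$$

Put $y=q^2\cos\theta$, so that $\hat s=s/4=1+q^2$, $\hat t=t/4=(y-q^2)/2$ and $\hat u=u/4=-(y+q^2)/2$. A term $y^\ell$ in $T^I$ contributes $\ell!/(2\ell+1)!!$ to $32\pi a^I_\ell$. A term $y^\ell q^2$ contributes the same amount to $32\pi b^I_\ell$. This gives Table 2.

| $A$ | $R_1$ | $R_2$ | $R_3$ | $R_4$ | $R_5$ |
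|---|---|---|---|---|---|
| $\hat s^4$ | $-6$ | 0 | 12 | 0 | 0 |
| $\hat t^4+\hat u^4$ | 6 | 8 | 48 | 0 | 0 |
| $\hat s^2\hat t\hat u$ | 0 | $-2$ | $-6$ | 1 | $-1/5$ |
| $\hat s^5$ | $-12$ | 0 | 15 | 0 | 0 |
| $\hat s^3\hat t\hat u$ | 0 | $-4$ | $-18$ | 1 | $-3/5$ |

*Table 2: Values of $32\pi R_i$. The first three amplitudes span the quartic polynomials modulo cubic ones.*

The first three rows are independent, so exactly two combinations survive at order $p^8$. They are $Q_1=R_4+5R_5$ and $Q_2=\frac13(4R_1-15R_2+2R_3-18R_4)$. With $\bar a_\ell=2a^0_\ell-5a^2_\ell$ and $\bar b_\ell=2b^0_\ell-5b^2_\ell$, the relations read
$$[Q_1]_4=\left[3b_1^1-5\bar a_2+5\bar b_2-105a_3^1\right]_4=0,\tag{13}$$
$$[Q_2]_4=\left[4\bar a_0-\bar b_0-45a_1^1+6b_1^1+50\bar a_2-20\bar b_2\right]_4=0.\tag{14}$$
They hold for every quartic $A$, and hence also in two-flavour ChPT. The last two rows give $32\pi(Q_1,Q_2)=(0,-6)$ and $(-2,2)$, so no combination survives at order $p^{10}$.

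The numbers are in Table 3. The combinations $R_4$ and $R_5$ are each about two standard deviations from zero. At order $p^8$ a single structure contributes to both, in the ratio $-5:1$. The two remainders do have opposite signs, and that of $Q_1$ is within one standard deviation of zero.

| $\pi\pi$ | remainder | $\pi K$ and mixed | remainder |
|---|---|---|---|
| $R_1$ | $0.023\pm0.039$ | $K_1$ | $-1.2\pm0.7$ |
| $10R_2$ | $0.002\pm0.021$ | $10K_2$ | $-0.070\pm0.014$ |
| $R_3$ | $0.007\pm0.010$ | $10^2K_3$ | $0.50\pm0.60$ |
| $10R_4$ | $0.014\pm0.006$ | $10^2K_4$ | $0.060\pm0.014$ |
| $10^3R_5$ | $-0.15\pm0.08$ | $10^3K_5$ | $-0.04\pm0.08$ |
| $10^3Q_1$ | $0.65\pm0.71$ | $Q_3$ | $-0.14\pm0.15$ |
| $Q_2$ | $0.03\pm0.05$ | $Q_4$ | $0.18\pm0.29$ |

*Table 3: The first five rows follow from Tables 1 and 3 of [1]. The last two rows are the order $p^8$ relations. The $K_i$, $Q_3$ and $Q_4$ are defined in Sections 5 and 6.*

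## 5. $\pi K$ scattering

Here $T^I=8\pi\sqrt s\sum_\ell(2\ell+1)P_\ell(\cos\theta)\,q^{2\ell}(a^I_\ell+b^I_\ell q^2+\dots)$. The parameters $a_\ell^\pm,b_\ell^\pm$ are those of $3T^+=T^{1/2}+2T^{3/2}$ and $3T^-=T^{1/2}-T^{3/2}$. With $\nu=(s-u)/(4\rho)$, the subthreshold expansions are $T^+=\sum c^+_{ij}t^i\nu^{2j}$ and $T^-=\sum c^-_{ij}t^i\nu^{2j+1}$.

Put $\tau=t/(4\rho)$, $\Gamma=(1+\rho)^2/\rho$ and $\mathcal N=8\pi(1+\rho)/3$. On the line $\nu=1+\tau$, where $s$ is at threshold, define
$$T^\pm=\mathcal N\alpha^\pm(\tau)=\mathcal N\sum_\ell\alpha^\pm_\ell\tau^\ell,\qquad \partial_\nu T^\pm=\mathcal N\beta^\pm(\tau)=\mathcal N\sum_\ell\beta^\pm_\ell\tau^\ell .$$
We have $\tau=-q^2(1-\cos\theta)/(2\rho)$. To first order in $q^2$, also $\nu=1+\tau+\Gamma q^2/(2\rho)$ and $\sqrt s=(1+\rho)(1+q^2/(2\rho))$. Projection on $P_\ell$ then gives
$$\alpha_\ell=n_\ell a_\ell,\qquad \Gamma\beta_\ell=n_\ell(a_\ell+2\rho b_\ell)+(\ell+1)\alpha_{\ell+1},\tag{15}$$
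where $n_\ell=1,\,6\rho,\,30\rho^2,\,140\rho^3$ for $\ell=0,\dots,3$. The 14 parameters of [1] are thus equivalent to $\alpha^\pm_0,\dots,\alpha^\pm_3$ and $\beta^\pm_0,\beta_1^\pm,\beta^\pm_2$.

At order $p^8$ we can write $T^-=\nu\,\xi(\tau)+\nu^3\zeta(\tau)$, with $\xi$ cubic and $\zeta$ linear. Solving for these polynomials,
$$\frac{2\zeta}{\mathcal N}=\frac{\beta^-}{(1+\tau)^2}-\frac{\alpha^-}{(1+\tau)^3},\qquad \xi=\frac{\mathcal N\alpha^-}{1+\tau}-(1+\tau)^2\zeta .\tag{16}$$
The seven odd parameters determine all six coefficients. The only constraint is that the $\tau^2$ term of $\zeta$ vanishes:
$$[Q_3]_4=\left[\beta^-_2-2\beta^-_1+3\beta^-_0-\alpha^-_2+3\alpha^-_1-6\alpha^-_0\right]_4=0 .$$
In terms of the threshold parameters this is
$$\begin{aligned}&\left[70\rho^3a_3^-+10\rho^3b_2^-+(3\rho^2+7\rho+3)a_1^-+\rho b_0^-\right]_4\\&\qquad=\Big[5\rho(\rho^2+5\rho+1)a_2^-+4\rho^2b_1^-+\frac{2\rho^2+3\rho+2}{2\rho}a_0^-\Big]_4 .\end{aligned}\tag{17}$$

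There is no relation for $T^+$ alone. The terms $\nu^2\tau^i$ with $i\le2$ adjust the three $\beta^+_\ell$, and the terms $\tau^i$ then adjust the four $\alpha^+_\ell$.

To evaluate $Q_3$, let $K_1,\dots,K_5$ be the left-hand minus right-hand sides of the five relations in Table 3 of [1], in the order listed there. They are Eqs. (23), (21), (24), (22) and (26) of [2]. In the odd channel define
$$Y_1=\beta_1-2\beta_0-\alpha_1+3\alpha_0,\quad Y_2=\alpha_2-\beta_1,\quad Y_3=\beta_2-3\beta_0+3\alpha_0,\quad Y_4=3\alpha_3-2\beta_2 .$$
With $\gamma=\Gamma-2$, substitution of (15) gives
$$\begin{gathered}K_1=\frac{\rho\Gamma}6(2Y_2-\gamma Y_1),\qquad K_2=\frac{\Gamma Y_2}{6\rho},\qquad K_3=\frac{\Gamma(\gamma Y_3-Y_1-Y_2-Y_4)}{12\rho^2},\\ K_4=\frac{\Gamma Y_4}{60\rho^2},\qquad K_5=\frac{\Gamma(\beta_2^+-\beta_1^++\beta_0^+)}{60\rho^3}.\end{gathered}\tag{18}$$
Hence
$$Q_3=Y_3-Y_2-3Y_1\simeq0.209K_1-7.92K_2+6.75K_3+33.8K_4 .$$
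Neither $K_2$ nor $K_4$, the two clear failures in Table 3, is protected at order $p^8$. The protected combination $Q_3$ is compatible with zero. This check is weak, because the error of $K_1$ dominates it.

## 6. $\pi\pi$ and $\pi K$ scattering

Since $T^{3/2}=T^+-T^-$, the conditions on the parts of degree $n$ become, for $s+t+u=0$,
$$T^-(s,t,u)+T^-(t,u,s)+T^-(u,s,t)=0,\tag{19}$$
$$A(s,t,u)=T^+(t,s,u)+T^-(s,t,u)+T^-(s,u,t).\tag{20}$$

For $n=3$, (19) requires $T^-\propto s^3-u^3$. This is the relation $16\rho^2c^-_{20}=3c^-_{01}$ of [5, 1]. For $A=b_5s^3+b_6s(t-u)^2$, (20) gives
$$b_5=c_{30}^++\frac{3c^-_{20}}{4\rho},\qquad b_6=\frac{c^+_{11}}{16\rho^2}+\frac{c^-_{20}}{4\rho}.$$
Both agree with the explicit $C_i$ dependence in Eqs. (14) and (15) of [6]. The coefficient $3/(4\rho)$ is misprinted as $3/\rho$ in [1, 2], which does not affect the threshold relations given there.

For $n=4$, (19) is empty, since there is no totally antisymmetric quartic form. Write the quartic parts as
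$$A=\lambda_1s^4+\lambda_2(t^4+u^4)+\lambda_3s^2tu,\qquad T^-=\xi_3\nu\tau^3+\zeta_1\nu^3\tau .$$
The quantity $\mathcal N(\beta^+_2-\beta^+_1+\beta^+_0)$ is the $\tau^2$ coefficient of $\nu^{-1}\partial_\nu T^+$ on the line $\nu=1+\tau$. It therefore equals $\partial_\nu$ of the quartic part of $T^+$ at $\nu=\tau=1$. By (20),
$$\mathcal N(\beta^+_2-\beta^+_1+\beta^+_0)=128\rho^4\frac{d}{ds}T^+(s,1,-1-s)\Big|_{s=0}=128\rho^4(4\lambda_2-\lambda_3)+\xi_3-5\zeta_1 .$$
Table 2 gives $4\lambda_2-\lambda_3=\pi R_2/16$. Equation (16) gives $2\zeta_1=\mathcal NY_1$ and $\xi_3+\zeta_1=\mathcal N(\alpha^-_3-\alpha^-_2+\alpha^-_1-\alpha^-_0)$. We obtain
$$\left[\beta^+_2-\beta^+_1+\beta^+_0\right]_4=\frac{3\rho^4}{1+\rho}[R_2]_4+\left[\alpha^-_3-\alpha^-_2+4\alpha^-_1-10\alpha^-_0-3\beta^-_1+6\beta^-_0\right]_4 .\tag{21}$$
The tree level violation of the even $\pi K$ relation of [1] is thus fixed by $\pi\pi$ scattering and the odd channel.

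Let $Q_4$ be the left-hand minus the right-hand combination in (21). The last bracket equals $\frac13Y_4+\frac23Y_3-4Y_1-Y_2$, so
$$Q_4\simeq456K_5-103R_2-0.292K_1+10.3K_2-4.50K_3-65.5K_4 .$$
Its remainder is compatible with zero, again with a large error.

These four relations are complete. At order $p^8$ the allowed amplitudes form a space of dimension $9+15-3=21$. The 25 threshold parameters determine them: first $A$ and $T^-$, then the quartic part of $T^+$ by (20), and then the rest of $T^+$. There are therefore exactly $25-21=4$ relations. Any set of remainders that satisfies (13), (14), (17) and (21) can be reproduced by order $p^8$ tree terms. We make no claim that the required LECs have natural size.

For $n\ge5$ all quartic amplitudes are allowed, so only combinations of $Q_1,Q_2,Q_3$ could survive. The quintic amplitudes of Table 2 are allowed with $T^-=0$, which excludes $Q_1$ and $Q_2$. The amplitude $T^-=\nu^5+10\nu^3\tau^2+5\nu\tau^4$ has leading part proportional to $s^5-u^5$. It satisfies (19), so it is allowed with $A=0$, and it gives $\mathcal NQ_3=24$. No relation among the 25 parameters holds beyond order $p^8$.

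## 7. $K_{\ell4}$

Expand $F=\sum F_{ijk}\,s_\pi^i(t-u)^js_e^k$, and likewise $G$. Coefficients with a negative index are zero. Equation (4) becomes
$$\left[F_{i-1,j,0}+G_{i,j-1,0}\right]_n=\frac{2\sqrt2\rho F_\pi}{(4\rho)^j}\left[c^\pm_{i,\lfloor j/2\rfloor}\right]_n,\qquad i+j=n,\tag{22}$$
with the upper sign for even $j$. For $n=3$ and $j=0$ we have $f_s''=16F_{200}$. This reproduces the relation $\sqrt2[f_s'']_3=64\rho F_\pi[c^+_{30}]_3$ of [1], which is thus one component of the axial Ward identity.

Equation (7) becomes
$$\sum_{j=0}^{n-1}(-1)^j\left[F_{0,j,n-1-j}-G_{0,j,n-1-j}\right]_n=0 .\tag{23}$$

For (6), let $F^o$ be the leading part of $F$ odd in $t-u$, and $G^e$ the leading part of $G$ even in $t-u$. The coefficient of $e_3$ in $\mathrm{Alt}\,\mathcal M^{(n)}$ is proportional to
$$F^o(s_\pi,t,u)-G^e(t,u,s_\pi)+G^e(u,s_\pi,t).$$
The coefficients of the three $e_i$ must be equal, so this expression must be totally antisymmetric. For $n=3$ it is quadratic and has to vanish, which gives
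$$[F_{110}]_3=[3G_{020}-G_{200}]_3,\qquad [F_{011}]_3=[G_{200}-G_{020}+G_{101}]_3 .\tag{24}$$
Equations (20) and (22)–(24) are the nine relations at order $p^6$.

Equation (8) first has content at order $p^8$. A form $d_1s_\pi^2(t-u)+d_2(t-u)^3$ is annihilated by Alt exactly when $d_1=3d_2$. Applying this to (3) gives
$$\begin{aligned}\frac{\sqrt2F_\pi}{32\rho^2}\left[16\rho^2c^-_{20}-3c^-_{01}\right]_4=\Big[&F_{110}+G_{200}-3G_{020}+\rho^2(F_{111}+G_{201}-3G_{021})\\&-\tfrac43\rho^2(F_{210}-3F_{030})\Big]_4 .\end{aligned}\tag{25}$$
The tree level quark mass correction to $16\rho^2c^-_{20}=3c^-_{01}$ is therefore fixed entirely by $K_{\ell4}$ coefficients. We do not evaluate the new $K_{\ell4}$ relations numerically, since they involve coefficients beyond those used in [1, 2].

The ten $K_{\ell4}$ parameters of [1] are the Taylor coefficients of $1,q^2,q^4,s_e$ and $t-u$ in $F$ and $G$, where $q^2=s_\pi/4-1$. For $n\ge5$ we may add arbitrary quadratic polynomials to $F$ and $G$ at fixed scattering amplitudes. For $n=4$ the only obstruction is (25), and it can be met by adjusting $G_{020}$, which changes none of the ten. No relation involving these parameters therefore survives beyond order $p^6$.

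In particular, the conflict found in [1] between $f_s''$ and $\pi K$ scattering has no counterpart at order $p^8$. This is consistent with the dispersive analysis of [10], which attributes the measured curvature to rescattering beyond two loops.

## 8. Conclusions

Equations (4)–(8) are all the relations between $\pi\pi$ scattering, $\pi K$ scattering and the $K_{\ell4}$ form factors $F$ and $G$ that are independent of the order $p^{2n}$ LECs, for every $n\ge3$. Their number is given by (12).

Of the 13 order $p^6$ relations between the parameters of [1], exactly four combinations remain at order $p^8$, namely (13), (14), (17) and (21). None remains at higher orders. With published input all four have remainders compatible with zero, although the two that involve $\pi K$ scattering have large errors. A sharper test needs the correlations of the dispersive input and the order $p^8$ loop contributions.
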